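\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\rH}{\widetilde{H}}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short construction of virtually fibered\\ hyperbolic Coxeter groups in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Lafont, Minemyer, Sorcar, Stover, and Wells that each virtual cohomological dimension (vcd) $n\geq 2$ is realized by infinitely many hyperbolic right-angled Coxeter groups that virtually fiber over $\Z$. We thicken a smallest graph that has no induced square and has cohomology in some degree at least $n-1$. Minimality gives both the exact vcd and the connectivity needed for fibering. We also prove directly that such graphs exist, by carrying out Osajda's construction inside a product of dihedral groups of order six.
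\end{abstract}

\section{Introduction}

A group \emph{virtually algebraically fibers}, or \emph{virtually fibers} for short, when one of its finite index subgroups admits an epimorphism to $\Z$ whose kernel is finitely generated. The Morse theory of Bestvina and Brady \cite{BB} is a basic source of such epimorphisms, and Jankiewicz, Norin, and Wise \cite{JNW} turned it into a test on the defining graph of a right-angled Coxeter group. Hyperbolic right-angled Coxeter groups of arbitrarily large virtual cohomological dimension (vcd) were found by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03}, and Osajda \cite{Osajda} later gave a simpler recursive construction. Lafont, Minemyer, Sorcar, Stover, and Wells \cite{LMSSW} brought these two lines of work together. The aim of this paper is to give a simpler proof of their result.

\begin{mainthm}[\cite{LMSSW}]
Let $n\geq 2$. There are infinitely many pairwise nonisomorphic right-angled Coxeter groups that are hyperbolic, have virtual cohomological dimension $n$, and virtually algebraically fiber.
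\end{mainthm}

The proof in \cite{LMSSW} alternates Osajda's construction with a thickening that replaces vertices by cliques. Two connectivity conditions are carried through the recursion, and the longest section of that paper shows, by an analysis of links and combinatorial spheres, that the vcd grows by exactly one at each stage. The theorem has since been strengthened twice. Cashen, Dani, Schreve, and Stark \cite[Thm.\ 3.1]{CDSS} obtain infinitely many quasi-isometry classes, deducing fibering from weighted $L^2$-cohomology and a theorem of Kielak. Italiano, Migliorini, and Ng \cite{IMN} obtain finitely presented kernels for $n\geq 3$. Both papers take the complexes of \cite{LMSSW}, with their vcd and connectivity, as input. We do not address these stronger statements.

Our proof rests on two observations. First, the recursion does not need to control connectivity or to bound the vcd from above, because both properties are automatic for a smallest example. Second, Osajda's construction can be run with an explicit finite quotient of the Coxeter group, in which the absence of squares is a computation in the dihedral group of order six. This removes residual finiteness, CAT(0) geometry, and the local-to-global theory of large complexes from the construction. The strategy is as follows, where the (co)homology of a graph means that of its flag complex.

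\begin{enumerate}
\item Build graphs without induced squares that have homology in arbitrarily high degree (Section~\ref{sec:raise}).
\item Among the graphs without induced squares that have cohomology in some degree at least $n-1$, take one with the fewest vertices. By Mayer--Vietoris, its Coxeter group has vcd exactly $n$ and no clique separates it (Section~\ref{sec:main}).
\item Thicken this graph once. This preserves hyperbolicity and the vcd, and it yields virtually fibered groups with arbitrarily large abelianization (Sections~\ref{sec:prelim} and~\ref{sec:legal}).
\end{enumerate}

\begin{rmk}
Beyond basic algebraic topology and group theory, we quote three classical results: Moussong's hyperbolicity criterion, Davis's formula for the vcd, and the nerve theorem. No result of \cite{BB,CDSS,IMN,JNW,JS03,LMSSW,Osajda} is assumed.
\end{rmk}

\begin{rmk}
Several ideas are borrowed, although we include proofs. The thickening and its pairing of vertices come from \cite{LMSSW}, and were formulated for general flag complexes in \cite[\S3]{IMN}. That thickening preserves the vcd was shown in \cite{CDSS} using buildings. The graph in Section~\ref{sec:raise} is Osajda's, apart from the choice of finite quotient. Retractions were used to produce finite quotients for the related simplices of groups in \cite{ABJLMS,JS10}. Finally, deleting vertices and passing to minimal induced subgraphs are familiar devices in the study of regularity of edge ideals \cite{BC,DHS}, which is linked to the vcd in \cite{CKV}.
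\end{rmk}

\section{Legal Pairings and Thickenings of Graphs}\label{sec:prelim}

Defining graphs are always finite and simplicial. Let $\G$ be such a graph, with vertex set $V$. Its right-angled Coxeter group is
\[ W_\G=\langle\, V \mid s^2=1 \text{ for } s\in V,\ st=ts \text{ for } s,t \text{ adjacent}\,\rangle . \]
A \emph{non-edge} is a set of two distinct nonadjacent vertices, and a \emph{clique} is a possibly empty set of vertices containing no non-edge. For $A\subseteq V$ we write $\G[A]$ for the subgraph induced on $A$, and $\G\setminus A$ for $\G[V\setminus A]$. The homotopy type and the (co)homology of a graph are those of its flag complex, whose simplices are the cliques. Coefficients are in $\Z$ unless we specify $\Z_2=\Z/2\Z$, and $\rH^{-1}(\emptyset)=\Z$.

\subsection{A Fibering Criterion}

\begin{defn}
A \emph{pairing} of a nonempty graph is a partition of its vertex set into non-edges. A \emph{transversal} is a set consisting of exactly one vertex from each pair. The pairing is \emph{legal} if every transversal induces a connected subgraph.
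\end{defn}

A legal pairing is a legal system in the sense of \cite{JNW} whose moves are the pairs. The next proposition is therefore a special case of \cite[Thm.\ 4.3 and Cor.\ 4.4]{JNW}. In this case the Bestvina--Brady argument is short enough to give in full.

\begin{prop}\label{prop:fiber}
If $\G$ has a legal pairing, then $W_\G$ virtually fibers.
\end{prop}

\begin{proof}
Let the pairs be $\{s_i,t_i\}$ for $1\leq i\leq N$. Let $s_i$ and $t_i$ act on $\Z^N$ by changing only the $i$th coordinate, according to $x_i\mapsto 1-x_i$ and $x_i\mapsto -1-x_i$ respectively. Adjacent vertices change different coordinates, so this defines an action of $W_\G$. Each $g\in W_\G$ acts by $x_i\mapsto \epsilon_i(g)x_i+b_i(g)$ with $\epsilon_i(g)=\pm1$. Define the \emph{height} of $g$ to be $h(g)=\sum_i b_i(g)$. Then
\begin{equation}\label{eq:height}
h(gs_i)=h(g)+\epsilon_i(g),\qquad h(gt_i)=h(g)-\epsilon_i(g).
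\end{equation}

The elements that act by translations form a finite index subgroup $\Lambda$, and $h(\lambda g)=h(\lambda)+h(g)$ for $\lambda\in\Lambda$ and $g\in W_\G$. So $h|_\Lambda$ is a homomorphism, and its image is infinite cyclic because $h(s_1t_1)=2$. Let $C$ be the subgraph of the Cayley graph of $W_\G$ induced on the elements of height $0$ or $1$. The kernel of $h|_\Lambda$ acts on the locally finite graph $C$, freely on vertices and with at most $2[W_\G:\Lambda]$ vertex orbits. It is thus finitely generated if $C$ is connected.

Join two vertices of $C$ by a path in the Cayley graph, and suppose that the maximal height along the path is $M\geq 2$. Take a subpath $gu,\,g,\,gv$ with $h(g)=M$ and $u,v\in V$. By \eqref{eq:height}, the set $\{w\in V: h(gw)=M-1\}$ is a transversal containing $u$ and $v$, so it contains a path $u=u_0,u_1,\dots,u_r=v$ of $\G$. Since $u_j$ and $u_{j+1}$ commute, we may replace the subpath by
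\[ gu_0,\ \ gu_0u_1,\ \ gu_1,\ \ gu_1u_2,\ \ \dots,\ \ gu_r . \]
Since $u_j$ and $u_{j+1}$ change different coordinates, the new heights alternate between $M-1$ and $M-2$. After finitely many such replacements all heights are at most $1$. The symmetric replacement removes a vertex of minimal height $M'\leq -1$ and introduces only the heights $M'+1$ and $M'+2\leq 1$. After finitely many of these the path lies in $C$.
\end{proof}

\subsection{Thickenings of Graphs}

Call $\G$ \emph{square-free} if it has no induced $4$-cycle. We will detect induced $4$-cycles in the following way.
\begin{itemize}
\item[($*$)] If $\{s,t\}$ and $\{u,v\}$ are non-edges, and each of $s,t$ is equal or adjacent to each of $u,v$, then $(s,u,t,v)$ is an induced $4$-cycle.
\end{itemize}
Indeed, the four vertices are distinct: if $s=u$, for example, then $t$ would be equal or adjacent to $s$.

\begin{thm}[Moussong; see {\cite[Cor.\ 12.6.3]{Davis}}]\label{thm:moussong}
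The group $W_\G$ is hyperbolic if and only if $\G$ is square-free.
\end{thm}

\begin{thm}[Davis {\cite[Cor.\ 8.5.5]{Davis}}]\label{thm:davis}
The vcd of $W_\G$ is the largest $k$ such that $\rH^{k-1}(\G\setminus\sigma)\neq0$ for some possibly empty clique $\sigma$.
\end{thm}

For any $A\subseteq V$, the group $W_{\G[A]}$ is a retract, hence a subgroup, of $W_\G$. If $\rH^{k-1}(\G[A])\neq 0$, then Theorem~\ref{thm:davis} applied to $\G[A]$ gives $k\leq\vcd(W_{\G[A]})\leq \vcd(W_\G)$. Davis's formula can therefore be rewritten as follows (compare \cite{CKV}):
\begin{equation}\label{eq:vcd}
\vcd(W_\G)=\max\bigl\{k : \rH^{k-1}(\G[A])\neq 0 \text{ for some } A\subseteq V\bigr\}.
\end{equation}

\begin{defn}
Let $\alpha\colon Y\to V$ be a surjection from a finite set. The \emph{thickening} $\Th_\alpha(\G)$ is the graph with vertex set $Y$ in which two distinct vertices are adjacent when their images under $\alpha$ are equal or adjacent.
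\end{defn}

\begin{lem}\label{lem:thick}
Let $T=\Th_\alpha(\G)$.
\begin{enumerate}
\item For every $A\subseteq Y$ there is a homotopy equivalence $T[A]\simeq\G[\alpha(A)]$.
\item $\vcd(W_T)=\vcd(W_\G)$.
\item If $\G$ is square-free, then so is $T$.
\end{enumerate}
\end{lem}

\begin{proof}
A subset of $Y$ is a clique exactly when its image is. Hence $\alpha\colon A\to\alpha(A)$ and any section $\beta\colon\alpha(A)\to A$ define simplicial maps. For each clique $\tau\subseteq A$ the set $\tau\cup\beta\alpha(\tau)$ is a clique, so $\beta\alpha$ is homotopic to the identity along straight lines. This proves (1), and (2) follows by \eqref{eq:vcd}. By ($*$), the image of an induced $4$-cycle of $T$ is an induced $4$-cycle of $\G$, which proves (3).
\end{proof}

\section{Thickenings that have legal pairings}\label{sec:legal}

Call a nonempty graph $\G$ \emph{inseparable} if every vertex lies in a non-edge and $\G\setminus\sigma$ is connected for every clique $\sigma$. The following thickening is that of \cite[\S3]{LMSSW}, with each vertex repeated $m$ times.

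\begin{defn}
For $\G$ inseparable and $m\geq1$, set $\mathbb{T}_m(\G)=\Th_\alpha(\G)$, where
\[ Y=\bigl\{(v,w,i)\in V\times V\times\{1,\dots,m\} : \{v,w\}\text{ is a non-edge of }\G\bigr\} \]
and $\alpha(v,w,i)=v$. The map $\alpha$ is onto because every vertex lies in a non-edge.
\end{defn}

\begin{prop}\label{prop:legal}
If $\G$ is inseparable, then the pairs $\{(v,w,i),(w,v,i)\}$ form a legal pairing of $\mathbb{T}_m(\G)$.
\end{prop}

\begin{proof}
These pairs are non-edges, and they partition $Y$. If $A$ is a transversal, then $\alpha(A)$ meets every non-edge of $\G$, so its complement $\sigma$ is a clique. By Lemma~\ref{lem:thick}(1), the subgraph induced on $A$ is homotopy equivalent to $\G\setminus\sigma$, which is connected.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

We now need one inseparable square-free graph for each value of the vcd. The starting point is the following fact, first established in \cite{JS03}. We give an elementary proof in the next section.

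\begin{prop}\label{prop:exist}
For every $d\geq1$ there is a square-free graph $\G$ with $H_d(\G;\Z_2)\neq0$.
\end{prop}

This statement says nothing about separating cubes, and it gives no upper bound on the vcd. A minimal choice supplies both.

\begin{prop}\label{prop:minimal}
For every $n\geq2$ there is an inseparable square-free graph $\G$ with $\vcd(W_\G)=n$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:exist} and the universal coefficient theorem, some square-free graph has $\rH^k\neq0$ for some $k\geq n-1$. Let $\G$ be such a graph with the fewest vertices. Induced subgraphs of $\G$ are square-free, so
\begin{equation}\label{eq:min}
\rH^k(\G[A])=0\quad\text{for all } A\subsetneq V \text{ and all } k\geq n-1 .
\end{equation}
The flag complex of $\G$ is not contractible, so it is not a cone. Thus every vertex lies in a non-edge.

Suppose that $V=A\cup B$, where $A$ and $B$ are proper subsets and no edge joins $A\setminus B$ to $B\setminus A$. Then every clique lies in $A$ or in $B$. By \eqref{eq:min}, the Mayer--Vietoris sequence gives surjections
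\begin{equation}\label{eq:mv}
\rH^{k-1}(\G[A\cap B])\twoheadrightarrow\rH^k(\G)\quad\text{for all } k\geq n-1 .
\end{equation}
We use this twice.

First, fix a vertex $v$, let $A=V\setminus\{v\}$, and let $B$ consist of $v$ and its neighbors. The set $B$ is proper because $v$ lies in a non-edge. For $k\geq n$ the left side of \eqref{eq:mv} vanishes by \eqref{eq:min}, so $\rH^k(\G)=0$. The choice of $\G$ then forces $\rH^{n-1}(\G)\neq0$. Together with \eqref{eq:min} and \eqref{eq:vcd}, this shows that $\vcd(W_\G)=n$.

Second, let $\sigma$ be a clique. The graph $\G\setminus\sigma$ is nonempty because $\G$ has a non-edge. If it is disconnected, let $A$ consist of $\sigma$ and one component, and let $B$ consist of $\sigma$ and the other components. Then $A\cap B=\sigma$ is a simplex or is empty, so it has no reduced cohomology in nonnegative degrees. As $n\geq2$, \eqref{eq:mv} gives $\rH^k(\G)=0$ for all $k\geq n-1$, a contradiction. Hence $\G$ is inseparable.
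\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\G$ from Proposition~\ref{prop:minimal}, and for $m\geq 1$ let $G_m$ be the right-angled Coxeter group of $\mathbb{T}_m(\G)$. By Lemma~\ref{lem:thick} and Theorem~\ref{thm:moussong}, the group $G_m$ is hyperbolic and has vcd $n$. By Propositions~\ref{prop:legal} and~\ref{prop:fiber}, it virtually fibers. If $p\geq1$ is the number of non-edges of $\G$, then $G_m$ has abelianization $\Z_2^{2pm}$, so no two of the groups $G_m$ are isomorphic.
\end{proof}

\section{Raising the virtual cohomological dimension}\label{sec:raise}

It remains to prove Proposition~\ref{prop:exist}. Fix $d\geq1$ and a square-free graph $\G$ with $H_d(\G;\Z_2)\neq0$. Its flag complex is not a cone, so every vertex lies in a non-edge. We will construct a square-free graph $\G^+$ with $H_{d+1}(\G^+;\Z_2)\neq0$.

\subsection{A Cayley graph built from dihedral groups}

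For each non-edge $e=\{s,t\}$ of $\G$, let
\[ D_e=\langle\, s,t\mid s^2=t^2=(st)^3=1\,\rangle \]
be the dihedral group of order six. Its elements $1,s,t,st,ts$ are distinct. No defining relation of $W_\G$ involves both $s$ and $t$, so there is a homomorphism $W_\G\to D_e$ that sends $s$ to $s$, sends $t$ to $t$, and kills the other generators. Let $Q$ be the image of $W_\G$ in the finite group $\prod_e D_e$, and let $\pi_e\colon Q\to D_e$ be the projection.

For a clique $\sigma$, let $q_\sigma\in Q$ be the image of the product of its vertices, so that $q_\sigma^2=1$. A clique contains at most one vertex of $e=\{s,t\}$, and
\begin{equation}\label{eq:proj}
\pi_e(q_\sigma)=
\begin{cases}
s&\text{if } s\in\sigma,\\
t&\text{if } t\in\sigma,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
Since every vertex lies in a non-edge, $q_\sigma$ determines $\sigma$. It follows that $Q_\sigma=\{q_\tau:\tau\subseteq\sigma\}$ is a subgroup isomorphic to $\Z_2^{\sigma}$, and that $Q_\sigma\cap Q_\tau=Q_{\sigma\cap\tau}$ for all cliques $\sigma,\tau$.

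\begin{defn}
The graph $\G^+$ has vertex set $Q$, with $g$ adjacent to $gq_\sigma$ for every $g\in Q$ and every nonempty clique $\sigma$ of $\G$.
\end{defn}

\begin{lem}\label{lem:cliques}
The cliques of $\G^+$ are exactly the subsets of the cosets $gQ_\sigma$, where $g\in Q$ and $\sigma$ is a clique of $\G$.
\end{lem}

\begin{proof}
Each such coset is a clique. Conversely, a clique containing $g$ has the form $\{gq_{\sigma_1},\dots,gq_{\sigma_r}\}$, and it suffices to show that $\sigma_1\cup\dots\cup\sigma_r$ is a clique. If not, there is a non-edge $e=\{s,t\}$ with $s\in\sigma_i$ and $t\in\sigma_j$ for some $i,j$. Then $\pi_e(q_{\sigma_i}^{-1}q_{\sigma_j})=st\notin\{1,s,t\}$. By \eqref{eq:proj}, the vertices $gq_{\sigma_i}$ and $gq_{\sigma_j}$ are neither equal nor adjacent, a contradiction.
\end{proof}

\begin{lem}\label{lem:square}
The graph $\G^+$ is square-free.
\end{lem}

\begin{proof}
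Reading along the edges of an induced $4$-cycle gives cliques $\sigma_1,\dots,\sigma_4$ with
\[ q_{\sigma_1}q_{\sigma_2}q_{\sigma_3}q_{\sigma_4}=1 . \]
The cycle has no diagonal, so $\sigma_1\cup\sigma_2$ is not a clique. Choose a non-edge $e=\{s,t\}$ with $s\in\sigma_1$ and $t\in\sigma_2$. Applying $\pi_e$ gives $\pi_e(q_{\sigma_3})\,\pi_e(q_{\sigma_4})=ts$. Both factors lie in $\{1,s,t\}$, so the first is $t$ and the second is $s$. By \eqref{eq:proj},
\[ s\in\sigma_4\cap\sigma_1,\qquad t\in\sigma_2\cap\sigma_3 . \]
The same argument, with the indices shifted cyclically by one, gives a non-edge $\{u,v\}$ with
\[ u\in\sigma_1\cap\sigma_2,\qquad v\in\sigma_3\cap\sigma_4 . \]
Each of $s,t$ now shares a clique with each of $u,v$. By ($*$), the graph $\G$ has an induced $4$-cycle, a contradiction.
\end{proof}

\subsection{Homology of the Cayley graph}

As in \cite{Osajda}, we compare $\G^+$ with a cube complex. We use the nerve theorem \cite[Thm.\ 10.6]{Bjorner}: if a finite regular cell complex is covered by subcomplexes, and every nonempty intersection of one or more of them is contractible, then the complex is homotopy equivalent to the nerve of the cover.

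\begin{lem}\label{lem:homology}
$H_{d+1}(\G^+;\Z_2)\neq0$.
\end{lem}

\begin{proof}
Regard each coset $gQ_\sigma$ as the vertex set of a cube of dimension $|\sigma|$, whose faces are the cosets $g'Q_\tau$ with $g'\in gQ_\sigma$ and $\tau\subseteq\sigma$. Two cubes that share a vertex $g$ meet in the common face $gQ_\sigma\cap gQ_\tau=gQ_{\sigma\cap\tau}$, so these cubes form a cube complex $X$. The complex $X$ is covered by its cubes. By Lemma~\ref{lem:cliques}, the flag complex of $\G^+$ is covered by the simplices spanned by the same cosets. The two covers have the same nerve, and their nonempty intersections are cubes and simplices respectively. Hence $X\simeq\G^+$.

Work with $\Z_2$ coefficients. Let $z$ be a $d$-cycle of $\G$ that is not a boundary, viewed as a set of cliques of size $d+1$. Let $Z$ be the sum of all the distinct $(d+1)$-cubes $gQ_\sigma$ with $\sigma\in z$. A $d$-cube $gQ_\tau$ is a face of exactly one of these for each $\sigma\in z$ that contains $\tau$. The number of such $\sigma$ is even because $z$ is a cycle, so $Z$ is a cycle.

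Now map the cellular chains of $X$ to the augmented simplicial chains of $\G$, lowering degree by one, by sending each cube $Q_\sigma$ to $\sigma$ and every cube not containing the vertex $1$ to zero. This is a chain map, since the codimension one faces of $Q_\sigma$ that contain $1$ are the cubes $Q_{\sigma\setminus\{s\}}$ with $s\in\sigma$. It sends $Z$ to $z$, so $Z$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $d=1$ take the $5$-cycle. By Lemmas~\ref{lem:square} and~\ref{lem:homology}, if $\G$ is an example in degree $d$, then $\G^+$ is an example in degree $d+1$.
\end{proof}

\end{document}
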